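\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem*{introtheo}{Sensitive Dependence in the Quadratic Family}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\eps}{\varepsilon}
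\newcommand{\chiinf}{\chi_{\inf}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\partn}[1]{\smallskip\noindent\textbf{#1.}}

\begin{document}

\title[Sensitive dependence in the quadratic family]{Sensitive dependence of geometric Gibbs states\\ in the quadratic family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quadratic family $z^2+c$ has sensitive dependence of geometric Gibbs states, both as a family of interval maps and as a family of complex maps. This was known only for families of quadratic-like maps in which two cycles are kept at the same Lyapunov exponent. Among topologically exact real quadratic maps the phenomenon occurs at every parameter, and it occurs at the inverse temperature~$t_*$ precisely when $1\le t_*\le+\infty$. For $t_*>1$ our maps are Collet-Eckmann and the divergence can be prescribed: The Gibbs states can follow any continuous path of measures on a hyperbolic set, or accumulate on all the measures whose exponent is at least twice the minimal one. The factor~$2$ is sharp. For $t_*=1$ and a generic parameter, they accumulate on every invariant measure.
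\end{abstract}

\maketitle

\section{Introduction}
A basic question in the thermodynamic formalism is whether Gibbs states converge as the temperature approaches a given value. Van Enter and Ruszel~\cite{vER07} found a lattice model where they diverge at zero temperature, and asked for an example at positive temperature. Coronel and Rivera-Letelier gave one in~\cite{CRL19}, after treating zero temperature in~\cite{CRL17}. Their examples are quadratic-like maps with the geometric potential. They exhibit a stronger phenomenon, called sensitive dependence: A small change of the map produces divergence along any prescribed sequence of temperatures.

In those examples the critical orbit travels back and forth between two cycles with exactly the same Lyapunov exponent. Keeping the exponents equal uses up one parameter. For this reason the results concern $2$-parameter families, and they do not apply to the quadratic family
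\[ f_c(z)\coloneqq z^2+c. \]
Moreover, the Gibbs states accumulate only on measures carried by the two cycles, and the critical temperature is dictated by the multipliers of certain cycles. In this article we remove these restrictions.

To state our results, let~$\cM$ be the Mandelbrot set and~$J_c$ the Julia set of~$f_c$. For~$c$ in~$[-2,-1)$ the interval $I_c\coloneqq[c,c^2+c]$ is invariant. Let~$\cE$ be the set of those~$c$ for which $f_c|_{I_c}$ is topologically exact. It is contained in~$\partial\cM$. Denote by~$\sM_c^{\R}$ (resp.~$\sM_c^{\C}$) the space of invariant probability measures on~$I_c$ (resp.~$J_c$). For~$\K$ equal to~$\R$ or~$\C$, put
\[ \chi(\mu)\coloneqq\int\log|Df_c|\dd\mu,\qquad P_c^{\K}(t)\coloneqq\sup\{h_\mu(f_c)-t\chi(\mu)\mid\mu\in\sM_c^{\K}\}. \]
A measure attaining the supremum is a \emph{geometric Gibbs state} at inverse temperature~$t$. When there is exactly one, we denote it by~$\rho_t^{\K}(c)$. The \emph{minimal exponent} and the \emph{freezing point} are
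\[ \chiinf^{\K}(c)\coloneqq\inf\{\chi(\mu)\mid\mu\in\sM_c^{\K}\},\qquad t_+^{\K}(c)\coloneqq\sup\{t\mid P_c^{\K}(t)>-t\chiinf^{\K}(c)\}. \]
The map~$f_c$ is \emph{Collet-Eckmann} if $|Df_c^k(c)|$ grows exponentially with~$k$.

\begin{defi}\label{d:sensitive}
Let~$\cB$ be a set of parameters, $c_0$ in~$\cB$, and~$t_*$ in~$(0,+\infty]$. The real (resp. complex) family $(f_c)_{c\in\cB}$ has \emph{sensitive dependence of geometric Gibbs states at~$(c_0,t_*)$} if the following holds with $\K=\R$ (resp. $\K=\C$). For every increasing sequence of positive numbers~$(t_j)_j$ converging to~$t_*$, there is~$c$ in~$\cB$ arbitrarily close to~$c_0$ such that~$\rho_t^{\K}(c)$ is defined for all~$t$ in~$(0,t_*)$ and the sequence $(\rho_{t_j}^{\K}(c))_j$ diverges.
\end{defi}

For finite~$t_*$ this is stronger than~\cite[Definition~1.1]{CRL19}, where~$t_*$ may move with the parameter. For $t_*=+\infty$ it is the notion studied in~\cite{CRL17}.

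\begin{introtheo}\
\begin{enumerate}
\item[1.] For every~$c_0$ in~$\cE$, the real family $(f_c)_{c\in\cE}$ has sensitive dependence at~$(c_0,t_*)$ if and only if $1\le t_*\le+\infty$.
\item[2.] For every~$c_0$ in~$\partial\cM$ and~$t_*$ in~$[2,+\infty]$, the complex family $(f_c)_{c\in\partial\cM}$ has sensitive dependence at~$(c_0,t_*)$.
\item[3.] If~$c_0$ is in~$\cE$ and $t_*\ge2$, or if $c_0=-2$ and $t_*>1$, then a single parameter~$c$ in~$\cE$ makes both the real and the complex Gibbs states diverge.
\end{enumerate}
Whenever $t_*>1$, the map~$f_c$ can be chosen Collet-Eckmann, with a non-recurrent critical point, and with freezing point exactly~$t_*$.
\end{introtheo}

The freezing point of a Collet-Eckmann map in~$\partial\cM$ exceeds the first zero of its pressure, which is at least~$1$. So for these maps the range $t_*>1$ is optimal in the complex case too.

Our main results, Theorems~\ref{t:maximal}--\ref{t:converse} in~\S\ref{ss:statements}, describe how the Gibbs states diverge. For $t_*>1$ they can be made to accumulate on all the measures satisfying $\chi\ge2\chiinf$, or to follow a prescribed path of measures. Every metrizable continuum is homeomorphic to the set of accumulation measures of some quadratic map with a non-recurrent critical point. On the other hand, a cycle with exponent strictly between~$\chiinf$ and~$2\chiinf$ never appears in the limit. For $t_*=1$ this obstruction vanishes, and generically every invariant measure appears.

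The mechanism is as follows. Perturb a map with a preperiodic critical point so that the critical orbit lands on a chosen cycle~$q$. The pressure becomes approximately the maximum of the old pressure and the line $t\mapsto-t\chi(q)/2$, and past the crossing point the Gibbs states concentrate near~$q$. To place the crossing between two given temperatures, $\chi(q)$ only has to lie in a certain open interval. This is why one parameter suffices. We repeat the operation infinitely often, and pass to the limit using the lower semicontinuity of the pressure in~$c$.

\subsection{Organization}
In~\S\ref{s:preliminaries} we collect known results and derive some consequences. In~\S\ref{s:main} we introduce the basic perturbation, state the main results, and deduce the theorem above. The main results are proved in~\S\ref{s:proofs}. The pressure estimates for the basic perturbation are proved in Appendix~\ref{s:appendix}.

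\subsection{Notes and references}
The idea of controlling the low-temperature pressure by a series along the critical orbit is due to Makarov and Smirnov~\cite{MS03}, and was developed in~\cite{CRL13,CRL17,CRL19}. Lemma~\ref{l:criteria} is a version of \cite[Proposition~D]{CRL13} that is valid near every Misiurewicz parameter. Bound periods go back to Benedicks and Carleson~\cite{BC85}.

Hofbauer and Keller~\cite{HK90} steered the critical orbit to make empirical measures oscillate. Talebi~\cite{Tal22} obtained maximal oscillation of empirical measures for rational maps, by perturbing postcritically finite maps and using Baire's theorem. Our proof of Theorem~\ref{t:generic} follows that pattern. It relies on a continuity theorem of Dobbs and Todd~\cite{DT23}. Lemma~\ref{l:instability} is in substance their instability result for absolutely continuous measures, and we prove it in the form we need. For lattice models at zero temperature, see \cite{CH10} for divergence and~\cite{GST23} for the realization of connected accumulation sets.

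We do not recover the explicit rates of concentration in~\cite{CRL19}, nor its two-sided asymptotics for the pressure, and we do not treat general quadratic-like families.

\section{Preliminaries}\label{s:preliminaries}
Throughout, $\K$ is~$\R$ or~$\C$. Put $\cB^{\R}\coloneqq\cE$, $\cB^{\C}\coloneqq\partial\cM$, $K_c^{\R}\coloneqq I_c$, and $K_c^{\C}\coloneqq J_c$. We omit~$\K$ and~$c$ when they are clear. For~$c$ in~$\cB^{\K}$ the set~$K_c$ lies in~$\overline{B(0,2)}$. Put
\[ v_j\coloneqq f_c^j(0),\qquad D_\ell\coloneqq|Df_c^\ell(c)|,\qquad S_k\phi\coloneqq\phi+\phi\circ f_c+\dots+\phi\circ f_c^{k-1}. \]
For a cycle~$q$, let~$\delta_q$ be its invariant probability measure and $\chi(q)\coloneqq\chi(\delta_q)$. The function $\chi(\mu)=\int\log|2z|\dd\mu$ does not involve~$c$, and it is upper semicontinuous.

\subsection{Pressure and hyperbolic sets}
Let~$\Phi$ be the compact set of $1$-Lipschitz functions $\phi\colon\C\to\R$ with $\phi(0)=0$. We metrize the space of probability measures on~$\overline{B(0,2)}$ by $d(\mu,\nu)\coloneqq\sup_{\phi\in\Phi}(\mu(\phi)-\nu(\phi))$. For $t>0$ and~$\phi$ in~$\Phi$ put
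\[ P_c(t,\phi)\coloneqq\sup\{h_\mu(f_c)-t\chi(\mu)+\mu(\phi)\mid\mu\in\sM_c\}. \]
This function is convex in~$\phi$. Exponents lie in~$[0,\log4]$ by~\cite{Prz93}, so it is Lipschitz in~$(t,\phi)$, uniformly in~$c$. Every Gibbs state~$\rho$ at~$t$ satisfies
\begin{equation}\label{e:tangent}
\rho(\phi)\le P_c(t,\phi)-P_c(t).
\end{equation}

A \emph{hyperbolic set} is a compact forward invariant set~$X$ on which~$f_c$ is uniformly expanding. Denote by~$\sM(X)$ its space of invariant probability measures. For~$c'$ near~$c$ the set~$X$ has a \emph{continuation}~$X_{c'}$, given by conjugacies $h_{c'}\colon X\to X_{c'}$ that are holomorphic in~$c'$ and continuous in both variables. If~$X$ is contained in $I_c\setminus\{2\}$ and~$c'$ is in~$[-2,-1)$, then~$X_{c'}$ is real and $\sM(X_{c'})\subset\sM_{c'}^{\R}$. Indeed, an invariant measure on~$\R$ that does not charge the positive fixed point is carried by~$I_{c'}$.

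A \emph{connection} from a cycle~$p$ to a cycle~$q$ is an orbit $(x_i)_{i\in\Z}$ that approaches~$p$ as $i\to-\infty$ and lies in~$q$ for large~$i$. A \emph{horseshoe} is a hyperbolic set on which~$f_c$ is a factor of a transitive subshift of finite type. Periodic measures are dense in the invariant measures of a horseshoe, and any two of its cycles are joined by a connection inside it.

We use the following results, for~$c$ in~$\cB^{\K}$. Recall that for~$c$ in~$\cE$ all cycles in~$I_c$ are repelling.
\begin{enumerate}
\item[(I)] If $\K=\R$, or if~$f_c$ is Collet-Eckmann, then for each~$t$ in~$(0,t_+)$ there is a unique Gibbs state, and it is ergodic \cite[Theorem~A]{PRL19}, \cite[Main Theorem]{PRL11}.
\item[(II)] Suppose all cycles in~$K_c$ are repelling. Then~$\chiinf$ is the infimum of their exponents, and it is positive if and only if~$f_c$ is Collet-Eckmann. In that case, for each $\chi<\chiinf$ there is $\delta>0$ such that for all large~$k$ and all~$x$ in~$K_c$, every component of $f_c^{-k}(B(x,\delta))$, taken in~$I_c$ if $\K=\R$, has diameter at most~$e^{-k\chi}$. See \cite{NS98,RL20} for $\K=\R$ and~\cite{PRS03} for $\K=\C$.
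\item[(III)] Let~$\mu$ in~$\sM_c$ be ergodic with $\chi(\mu)>0$, and let $\eps>0$. There is a hyperbolic set $X\subset K_c$ that contains a cycle, has entropy larger than $h_\mu-\eps$, and is such that every~$\nu$ in~$\sM(X)$ satisfies $d(\nu,\mu)<\eps$ and $|\chi(\nu)-\chi(\mu)|<\eps$. This is Katok's theorem, see \cite[\S11.6]{PU10} and~\cite{PRL19}.
\item[(IV)] The entropy is upper semicontinuous on~$\sM_c$~\cite{New89}. If $\chiinf>0$, then $h_\mu\le\dim_H(K_c)\chi(\mu)$ for every~$\mu$ in~$\sM_c$, see \cite[Chapter~11]{PU10}. For $\K=\R$ we always have $h_\mu\le\chi(\mu)$.
\end{enumerate}
By~(III) and the ergodic decomposition, if~$f_c$ is Collet-Eckmann then every~$\mu$ in~$\sM_c$ is approximated, together with its exponent, by finite convex combinations of periodic measures. A given cycle that~$\mu$ does not charge can be avoided.

\subsection{Misiurewicz parameters}\label{ss:Misiurewicz}
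A parameter~$c$ is \emph{Misiurewicz} if~$0$ is strictly preperiodic. The cycle on which~$0$ lands is the \emph{postcritical cycle}. Let~$\cN^{\C}$ be the set of these parameters, and $\cN^{\R}\coloneqq\cN^{\C}\cap\cE$. For such a parameter~$f_c$ is Collet-Eckmann, all its cycles are repelling, $J_c$ equals the filled Julia set, and $\dim_HJ_c<2$~\cite{Urb94}. We also have \emph{transversality}~\cite{DH85}: If~$c_0$ is Misiurewicz and $x\coloneqq f_{c_0}^N(0)$ is periodic, with continuation~$x(c)$, then $c\mapsto f_c^N(0)-x(c)$ has a simple zero at~$c_0$.

If~$c$ is a real Misiurewicz parameter, then every nondegenerate interval in~$I_c$ has infinitely many iterates containing~$0$, because there are no homtervals~\cite{dMvS93}. So one of its iterates contains both~$0$ and a point~$v_j$ with $j\ge1$.

The set~$\cN^{\K}$ is dense in~$\cB^{\K}$. This is classical for $\K=\C$. For $\K=\R$ it follows from kneading theory~\cite{dMvS93}. A map in~$\cE$ is conjugate to a tent map of slope in~$(\sqrt2,2]$ with nonperiodic turning point. The entropy is continuous in~$c$. It is not locally constant at such a map, since otherwise the kneading sequence would be too, against the density of hyperbolicity~\cite{GS97,Lyu97}. Finally, slopes with a strictly preperiodic turning point are dense, and a quadratic map with the corresponding entropy is conjugate to the tent map.

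\begin{lemm}\label{l:exact}
Let~$c_0$ be in~$\cE$ if $\K=\R$, and in~$\cN^{\C}$ if $\K=\C$. For every $r>0$ there is~$m$ such that
\begin{equation}\label{e:exact}
f_c^m(B(x,r)\cap K_c)=K_c\quad\text{for every~$x$ in~$K_c$}
\end{equation}
holds for all~$c$ close to~$c_0$, in~$[-2,-1)$ if $\K=\R$ and in~$\cN^{\C}$ if $\K=\C$.
\end{lemm}
\begin{proof}
There are finitely many small balls centered in~$K_{c_0}$ such that, for~$c$ near~$c_0$, each~$B(x,r)$ as above contains one of them. If $\K=\C$, some iterate of~$f_{c_0}$ maps each of them over~$\overline{B(0,2)}$, and this persists under perturbation. If $\K=\R$, take them to be intervals in the interior of~$I_{c_0}$. Some iterate~$f_{c_0}^k$ maps each of them onto~$I_{c_0}$. So for~$c$ near~$c_0$ their images under~$f_c^k$ contain $[-\sqrt{-c},0]$, which~$f_c^2$ maps onto~$I_c$.
\end{proof}

Let~$\cE_j$ be the interior in~$[-2,-1)$ of the set where~\eqref{e:exact} holds with $\K=\R$, $r=1/j$, and some~$m$. The lemma gives $\cE=\bigcap_j\cE_j$. In particular~$\cE$ is a Baire space.

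\subsection{Cycles of Misiurewicz maps}\label{ss:cycles}
Let~$c$ be in~$\cN^{\K}$, with postcritical cycle~$p$. Let $r>0$ be small, so that~$B(0,4r)$ is disjoint from the postcritical set. A \emph{branch of order~$k$} is an inverse branch~$\psi$ of~$f^k$ on~$B(0,2r)$ with~$\psi(0)$ in~$K_c$. It satisfies $\psi^{-1}(K_c)=K_c\cap B(0,2r)$; in the real case this is because the end points of~$I_c$ are postcritical. By~(II) and Koebe's theorem, $|D\psi|$ is exponentially small in~$k$. Moreover, $\log|D\psi|$ and $(S_k\phi)\circ\psi$, for~$\phi$ in~$\Phi$, have oscillation bounded independently of~$\psi$. A branch is \emph{returning} if $|\psi(0)|<r$ and $|D\psi|\le1/4$. It then maps~$B(0,2r)$ into~$B(0,3r/2)$.

Let~$\sS_c^{\K}$ be the set of all limits of pairs $(\delta_{q_i},\chi(q_i))$, where the~$q_i$ are cycles in~$K_c$ whose periods tend to infinity.

\begin{lemm}\label{l:cycles}
For every~$\mu$ in~$\sM_c$ with $\mu(p)=0$ and every~$s$ in~$[0,1]$, the pair
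\[ \bigl((1-s)\mu+s\delta_p,\ (1-s)\chi(\mu)+s\chi(p)/2\bigr) \]
is in~$\sS_c$. Any two such pairs are approximated arbitrarily well by two cycles of a common horseshoe in~$K_c$. In particular,
\begin{equation}\label{e:half}
P_c(t,\phi)\ge\delta_p(\phi)-t\chi(p)/2.
\end{equation}
\end{lemm}
\begin{proof}
To a branch~$\psi$ of order~$k$, with $y\coloneqq\psi(0)$, attach the pair formed by $\frac1k\sum_{j<k}\delta_{f^j(y)}$ and $\frac1k\log|Df^k(y)|$. We first find returning branches of large order whose pairs approach $(\delta_q,\chi(q))$, for a cycle $q\ne p$ in~$K_c$. Take an iterated preimage of~$0$ in~$K_c$ close to~$q$, and pull it back many times along~$q$. Then pull it back into $B(0,r)\cap K_c$ in a fixed number of steps, using~\eqref{e:exact}. The derivative of this last pull-back is bounded, because~$q$ is disjoint from the postcritical set.

Next we approach $(\delta_p,\chi(p)/2)$. Let~$v_N$ be in~$p$, and let~$\lambda$ be the multiplier of~$p$. Take an iterated preimage of~$0$ in~$K_c$ close to~$v_N$; in the real case, take it on the side covered by the fold of~$f^N$ at~$0$. Pull it back~$2i$ times around~$p$, and then by~$f^N$ to a point~$y_i$ near~$0$. We have $|y_i|\asymp|\lambda|^{-i}$. So the derivative along the whole orbit is comparable to $|y_i||\lambda|^{2i}\asymp|\lambda|^i$, as required.

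A composition of returning branches has a fixed point in $K_c\cap B(0,2r)$. When the orders are large, the pair of its cycle is close to the average of the pairs of the branches, weighted by their orders. By the remark after~(IV), we approximate in this way every pair in the statement. The periods tend to infinity as $r\to0$, since~$0$ is not periodic. Finally, the forward orbit of the limit set generated by two such compositions is a horseshoe.
\end{proof}

\begin{lemm}\label{l:lsc}
If~$c$ in~$\cB^{\K}$ is Collet-Eckmann, then for every $t>0$ and~$\phi$ in~$\Phi$,
\[ P_c(t,\phi)\le\liminf_{c'\to c,\ c'\in\cB^{\K}}P_{c'}(t,\phi). \]
\end{lemm}
\begin{proof}
By~(III), the supremum defining~$P_c(t,\phi)$ can be taken over measures on hyperbolic sets. If $c=-2$, Lemma~\ref{l:cycles} allows us to discard the measure at the fixed point~$2$, and so to use only sets avoiding this point. Under continuation the entropy is preserved, and the integrals vary continuously.
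\end{proof}

\section{Main results}\label{s:main}

\subsection{Perturbing toward a cycle}\label{ss:perturbation}
Let~$\F$ be~$\R$ or~$\C$, and let~$c_0$ be in~$\cN^{\F}$, with postcritical cycle~$p$. Let $q\ne p$ be a cycle in~$K_{c_0}^{\F}$. Pulling back along~$p$ a nearby iterated preimage of~$q$ gives a connection from~$p$ to~$q$ in~$K_{c_0}^{\F}$. In the real case, note that~$p$ is interior to~$I_{c_0}$ unless $c_0=-2$, and that~$I_{-2}$ is completely invariant.

Fix any such connection~$(x_i)_i$, and let~$Y$ be its union with the postcritical set. The set~$Y$ is compact and forward invariant. It avoids~$0$, and its only ergodic measures are~$\delta_p$ and~$\delta_q$. So it is hyperbolic. Choose~$N$ with $f_{c_0}^N(0)$ in~$p$, and $i_n\to-\infty$ with $x_{i_n}\to f_{c_0}^N(0)$. By transversality and Hurwitz's theorem, for large~$n$ the equation
\[ f_c^N(0)=h_c(x_{i_n}) \]
has a unique solution~$c_n$ near~$c_0$, and $c_n\to c_0$. By uniqueness, $c_n$ is real if $\F=\R$.

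For large~$n$, the postcritical set of~$f_{c_n}$ lies in an arbitrarily small neighborhood of~$Y$. So there are $r_0>0$ and $C_0,\lambda>1$, independent of~$n$, such that for $c=c_n$ and $c=c_0$,
\begin{equation}\label{e:uniform}
|v_j|\ge2r_0\quad\text{and}\quad|Df_c^i(v_j)|\ge C_0^{-1}\lambda^i\qquad(j\ge1,\ i\ge0).
\end{equation}
Thus~$c_n$ is Misiurewicz, and its postcritical cycle is the continuation~$q_n$ of~$q$. If $\F=\R$, then every nondegenerate interval in~$I_{c_n}$ has an iterate of length at least~$2r_0$, by~\S\ref{ss:Misiurewicz}. Lemma~\ref{l:exact} then shows that~$c_n$ is in~$\cN^{\R}$ for large~$n$. We call~$(c_n)_n$ a \emph{perturbation of~$c_0$ toward~$q$}.

\begin{prop}\label{p:perturbation}
There are real numbers~$A_n$ such that the following hold for each~$\K$ containing~$\F$.
\begin{enumerate}
\item[1.] Uniformly on compact subsets of $(0,+\infty)\times\Phi$,
\[ P_{c_n}^{\K}(t,\phi)\to\max\{P_{c_0}^{\K}(t,\phi),\ \delta_q(\phi)-t\chi(q)/2\}. \]
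\item[2.] If $t>0$ satisfies $P_{c_0}^{\K}(t)<-t\chi(q)/2$, then $A_n\to+\infty$ and
\[ P_{c_n}^{\K}(t)=-t\chi(q_n)/2+\exp(-tA_n+O(1)). \]
\end{enumerate}
\end{prop}

The proof is in Appendix~\ref{s:appendix}. That~$A_n$ does not depend on~$\K$ is what allows us to treat the real and the complex dynamics simultaneously.

\subsection{Statements of main results}\label{ss:statements}
Theorems~\ref{t:maximal}--\ref{t:nonrecurrent} share the following setting. Let~$\cS$ be one of the sets $\{\R\}$, $\{\R,\C\}$, $\{\C\}$, and let~$\F$ be its smallest element. Fix~$c_0$ in~$\cN^{\F}$. Put $d_0\coloneqq1$ if $\cS=\{\R\}$, and $d_0\coloneqq\dim_HJ_{c_0}$ otherwise. Fix~$t_*$ in~$(d_0,+\infty]$.

A parameter~$c$ in~$\cB^{\F}$ \emph{freezes at~$t_*$} if~$f_c$ is Collet-Eckmann and, for each~$\K$ in~$\cS$, we have $t_+^{\K}(c)=t_*$ and $\chiinf^{\K}(c)=\chiinf^{\F}(c)$. By~(I), $\rho_t^{\K}(c)$ is then defined for all~$t$ in~$(0,t_*)$.

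\begin{theoalph}[Maximal oscillation]\label{t:maximal}
Let~$(t_j)_j$ increase to~$t_*$. There is a parameter~$c$ arbitrarily close to~$c_0$ that freezes at~$t_*$, has arbitrarily small minimal exponent, and has the following property. For each~$\K$ in~$\cS$, the set of accumulation measures of $(\rho_{t_j}^{\K}(c))_j$, and that of~$\rho_t^{\K}(c)$ as $t\nearrow t_*$, are both equal to
\[ \sA_c\coloneqq\{\mu\in\sM_c^{\F}\mid\chi(\mu)\ge2\chiinf^{\F}(c)\}. \]
\end{theoalph}

\begin{theoalph}[Prescribed paths]\label{t:path}
Let $X\subset K_{c_0}^{\F}\setminus\{2\}$ be a hyperbolic set, and let $\gamma\colon(0,t_*)\to\sM(X)$ be continuous. There is a parameter~$c$ arbitrarily close to~$c_0$ that freezes at~$t_*$ and is such that, for each~$\K$ in~$\cS$,
\[ d\bigl(\rho_t^{\K}(c),(h_c)_*\gamma(t)\bigr)\to0\quad\text{as }t\nearrow t_*. \]
\end{theoalph}

Every nonempty compact connected subset of~$\sM(X)$ is the limit set of a piecewise linear path. So its continuation is the accumulation set of the Gibbs states of some quadratic map.

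\begin{theoalph}[Non-recurrent maps]\label{t:nonrecurrent}
Let~$(t_j)_j$ increase to~$t_*$, and let~$Z$ be a nonempty compact connected metric space. There is a parameter~$c$ arbitrarily close to~$c_0$ that freezes at~$t_*$, has a non-recurrent critical point, and has the following property. For each~$\K$ in~$\cS$, the sequence $(\rho_{t_j}^{\K}(c))_j$ and the curve~$\rho_t^{\K}(c)$ as $t\nearrow t_*$ have the same set of accumulation measures, and this set is homeomorphic to~$Z$.
\end{theoalph}

\begin{theoalph}[Inverse temperature one]\label{t:generic}
For every~$c$ in~$\cE$, the curve $t\mapsto\rho_t^{\R}(c)$ is defined and continuous on~$(0,1)$. If~$(t_j)_j$ increases to~$1$, then for~$c$ in a residual subset of~$\cE$ we have $t_+^{\R}(c)=1$, and $(\rho_{t_j}^{\R}(c))_j$ accumulates on every measure in~$\sM_c^{\R}$.
\end{theoalph}

The last result shows that the factor~$2$ in Theorem~\ref{t:maximal} cannot be lowered.

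\begin{theoalph}[The threshold is sharp]\label{t:converse}
Let~$c$ in~$\cB^{\K}$ be Collet-Eckmann. Let~$\nu$ be an ergodic accumulation measure of~$\rho_t(c)$ as $t\nearrow t_+$, and suppose $\chi(\nu)<2\chiinf$. If~$t_+$ is finite, then~$\nu$ is a Gibbs state at~$t_+$. If $t_+=+\infty$, then $\chi(\nu)=\chiinf$.
\end{theoalph}

\subsection{Proof of the Sensitive Dependence in the Quadratic Family}
The set~$\cN^{\F}$ is dense in~$\cB^{\F}$, and $d_0<2$. For $c_0=-2$ we have $d_0=1$. So all the assertions with $t_*>1$ follow from Theorem~\ref{t:nonrecurrent} with $Z=[0,1]$. The cases $t_*=1$ and $t_*<1$ of part~1 follow from Theorem~\ref{t:generic}. \qed

\section{Proof of main results}\label{s:proofs}

\subsection{The construction}\label{ss:construction}
We work in the setting of Theorems~\ref{t:maximal}--\ref{t:nonrecurrent}. Inequalities for the pressure written without a superscript are meant for every~$\K$ in~$\cS$. Cycles are taken in~$K_c^{\F}$, and $\sS_c\coloneqq\sS_c^{\F}$. Put
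\[ g_c(t)\coloneqq-P_c(t)/t=\inf\{\chi(\mu)-h_\mu/t\mid\mu\in\sM_c\}. \]
This function is nondecreasing and bounded above by~$\chiinf(c)$. For a perturbation~$(c'_n)_n$ of~$c'$ toward~$q$, Proposition~\ref{p:perturbation} gives
\begin{equation}\label{e:min}
g_{c'_n}(t)\to\min\{g_{c'}(t),\chi(q)/2\}.
\end{equation}

Let $T\subset(0,+\infty)$ be a compact interval, and $\Gamma\colon\Phi\to\R$ continuous. A parameter~$c$ is \emph{$(T,\Gamma)$-controlled} if for some~$\eta$ in~$(0,1]$,
\[ P_c(t,\eta\phi)<P_c(t)+\eta\Gamma(\phi)\quad\text{on }T\times\Phi. \]
By convexity the same then holds for every smaller~$\eta$. We regard measures as functions on~$\Phi$.

\begin{lemm}\label{l:control}
Let~$(c'_n)_n$ be a perturbation of~$c'$ toward~$q$, and suppose $\delta_q<\Gamma$ on~$\Phi$. If~$c'$ is $(T,\Gamma)$-controlled, or if $\chi(q)/2<g_{c'}(\min T)$, then~$c'_n$ is $(T,\Gamma)$-controlled for large~$n$.
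\end{lemm}
\begin{proof}
Let~$Q$ be the limit of~$P_{c'_n}$ in Proposition~\ref{p:perturbation}. In the first case,
\[ Q(t,\eta\phi)-Q(t,0)\le\max\{P_{c'}(t,\eta\phi)-P_{c'}(t),\ \eta\delta_q(\phi)\}<\eta\Gamma(\phi). \]
In the second case the left side equals~$\eta\delta_q(\phi)$ for small~$\eta$. We conclude by uniform convergence on the compact set $T\times\Phi$.
\end{proof}

Fix a sequence~$(t_j)_{j\ge1}$ increasing to~$t_*$. Discarding finitely many terms, assume $t_1>d_0$. Then $g_{c_0}(t_1)>0$ by~(IV). Fix a sequence~$(\eps_j)_{j\ge1}$ in~$(0,1)$ decreasing to~$0$, a compact neighborhood~$U_0$ of~$c_0$ in~$\F$, and numbers
\[ 0<a_0<b_0<g_{c_0}(t_1). \]
We construct parameters~$c_j$ in~$\cN^{\F}$, numbers~$a_j$ and~$b_j$, and measures~$\mu_j$. Once~$c_j$ and~$a_j$ are defined, call a measure~$\mu$ \emph{available at stage~$j$} if~$(\mu,2a)$ is in~$\sS_{c_j}$ for some $a>a_j$. \emph{The measure~$\mu_{j+1}$ can be any available measure.} For $j\ge1$ the following properties will hold.
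\begin{enumerate}
\item[(a)] $a_{j-1}<a_j<b_j<b_{j-1}$, and
\[ b_j-\eps_j<g_{c_j}(t_j)<a_j<b_j<g_{c_j}(t_{j+1}). \]
\item[(b)] The postcritical cycle~$p_j$ of~$f_{c_j}$ has period larger than~$j$, and $\chi(p_j)/2<b_{j-1}$.
\item[(c)] $c_j$ is $([t_j,t_{j+1}],\mu_j+\eps_j)$-controlled. If $j\ge2$, then it is also $([t_{j-1},t_j],\allowbreak\max\{\mu_{j-1},\mu_j\}+\eps_{j-1})$-controlled.
\end{enumerate}
Suppose~$c_j$ has been defined, for some $j\ge0$.

\partn{1} \emph{Conditions on later parameters.} Skip this step if $j=0$. Consider the pairs~$(T,\Gamma)$ given by $(\{t_j\},\mu_j+\eps_j)$ and, if $j\ge2$, by $([t_{j-1},t_j],\max\{\mu_{j-1},\mu_j\}+\eps_{j-1})$. Choose $\eta_j>0$ small enough to witness that~$c_j$ is controlled for these pairs, and so that
\begin{equation}\label{e:gap}
P_{c_j}(t)>-ta_j+4\eta_j\quad\text{on }[t_1,t_j].
\end{equation}
This is possible by~(a). Choose a compact neighborhood $U_j\subset U_{j-1}$ of~$c_j$, of diameter less than~$\eps_j$, and contained in $\cE_j\setminus\{-2\}$ if $\F=\R$. By Lemmas~\ref{l:cycles} and~\ref{l:lsc} and by~(b), we can take it so small that every~$c'$ in $U_j\cap\cB^{\F}$ has a cycle of exponent less than~$b_{j-1}$ and satisfies
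\begin{equation}\label{e:lower}
P_{c'}(t)>P_{c_j}(t)-\eta_j\eps_j\quad\text{on }[t_1,t_j].
\end{equation}
We require every later parameter~$c'$, including the intermediate ones below, to lie in the interior of~$U_j$ and to satisfy, for each of the pairs~$(T,\Gamma)$,
\begin{equation}\label{e:frozen}
P_{c'}(t,\eta_j\phi)<P_{c_j}(t)+\eta_j\Gamma(\phi)\ \text{ on }T\times\Phi,\qquad g_{c'}(t_j)>b_j-\eps_j.
\end{equation}
These conditions hold at~$c_j$. They survive every sufficiently small perturbation toward a cycle~$q$ with $\chi(q)/2>a_j$. For the second inequality this follows from~\eqref{e:min}. For the first it follows from Proposition~\ref{p:perturbation}, because $|\phi|\le2$ on~$\overline{B(0,2)}$ and so, by~\eqref{e:gap},
\[ \eta_j\delta_q(\phi)-t\chi(q)/2<P_{c_j}(t)-2\eta_j\le P_{c_j}(t,\eta_j\phi). \]

Now choose~$\mu_{j+1}$. Every cycle~$q$ used in parts~2 and~3 satisfies
\[ \chi(q)/2>a_j\quad\text{and}\quad d(\delta_q,\mu_{j+1})<\eps_{j+1}. \]
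So, taking the perturbations small enough, we retain the conditions of this step for all indices up to~$j$. If $j\ge1$, then by~(c) and Lemma~\ref{l:control} we also retain $([t_j,t_{j+1}],\max\{\mu_j,\mu_{j+1}\}+\eps_j)$-control.

\partn{2} \emph{Lowering the exponent.} Put $w_j\coloneqq(a_j+b_j)/2$. Suppose the current parameter~$c'$ satisfies $g_{c'}(t_{j+1})>w_j$, and that~$\sS_{c'}$ contains a pair~$(\nu,2a)$ with $d(\nu,\mu_{j+1})<\eps_{j+1}$ and $a>a_j$. This holds initially, with $c'=c_j$.

If $a\le w_j$, go to part~3. Otherwise choose two distinct cycles~$q$ and~$q'$, different from the postcritical cycle, whose pairs are very close to~$(\nu,2a)$. Perturb toward~$q$, obtaining~$c''$. By~\eqref{e:min} we keep $g_{c''}(t_{j+1})>w_j$. Denote the continuations again by~$q$ and~$q'$. By Lemma~\ref{l:cycles}, $\sS_{c''}$ contains the segment from $(\delta_q,\chi(q)/2)$ to $(\delta_{q'},\chi(q'))$. Along it the measures are within~$\eps_{j+1}$ of~$\mu_{j+1}$, and the second coordinate runs from nearly~$a$ to nearly~$2a$. So our supposition holds for~$c''$, with~$a$ replaced by $\max\{w_j,2a/3\}$. After finitely many repetitions we have $a\le w_j$.

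\partn{3} \emph{The next parameter.} Choose a cycle~$q$ of period larger than~$j+1$, different from the postcritical cycle, with $d(\delta_q,\mu_{j+1})<\eps_{j+1}$ and
\[ a_j<\chi(q)/2<\min\{b_j,g_{c'}(t_{j+1})\}. \]
Let~$(c'_n)_n$ be a perturbation of~$c'$ toward~$q$. Part~2 of Proposition~\ref{p:perturbation} applies at $t=t_{j+1}$ and at $t=t_{j+2}$, and gives
\[ g^{\K}_{c'_n}(t)=\chi(q_n)/2-\exp(-tA_n+O(1)). \]
So for large~$n$ we have $g_{c'_n}^{\K}(t_{j+1})<g_{c'_n}^{\K'}(t_{j+2})$ for all~$\K$ and~$\K'$ in~$\cS$, and all these numbers tend to~$\chi(q)/2$. Put $c_{j+1}\coloneqq c'_n$ with~$n$ large. We can then choose~$a_{j+1}$ and~$b_{j+1}$ satisfying~(a). Property~(b) is clear. Property~(c) follows from the second case of Lemma~\ref{l:control} and from the control retained in part~1. This completes the induction.

\begin{prop}\label{p:limit}
The parameters~$c_j$ converge to a parameter~$c$ in $U_0\cap\cB^{\F}$ that freezes at~$t_*$, and $\chiinf(c)=\lim a_j=\lim b_j$. For every $j\ge1$, every~$t$ in~$[t_j,t_{j+1}]$, and every~$\K$ in~$\cS$,
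\begin{equation}\label{e:tracking}
d(\rho_{t_j}^{\K}(c),\mu_j)\le2\eps_j\quad\text{and}\quad\rho_t^{\K}(c)\le\max\{\mu_j,\mu_{j+1}\}+2\eps_j\ \text{ on }\Phi.
\end{equation}
\end{prop}
\begin{proof}
The~$U_j$ shrink to a point~$c$. It is in~$\cB^{\F}$, because~$\partial\cM$ is closed and $\cE=\bigcap_j\cE_j$. By~(a), the sequences~$a_j$ and~$b_j$ have a common limit $\chi_\infty>0$.

Each cycle in~$K_{c_j}^{\K}$ has exponent at least $g_{c_j}(t_j)>b_j-\eps_j$. Each periodic point in~$K_c^{\K}$ is a limit of periodic points in~$K_{c_j}^{\K}$ fixed by the same iterate; in the real case this is because it is repelling. So its exponent is at least~$\chi_\infty$. By the choice of the~$U_j$, there are cycles with exponents arbitrarily close to~$\chi_\infty$. By~(II), $f_c$ is Collet-Eckmann and $\chiinf^{\K}(c)=\chi_\infty$.

Lemma~\ref{l:lsc} now shows that~$c$ satisfies~\eqref{e:frozen} with non-strict inequalities. Together with~\eqref{e:gap} and~\eqref{e:lower}, this gives
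\begin{equation}\label{e:flat}
\chi_\infty-\eps_j\le g_c(t_j)<a_j<\chi_\infty.
\end{equation}
Hence $g_c(t)<\chi_\infty$ exactly when $t<t_*$, that is, $t_+^{\K}(c)=t_*$. Finally, let~$(T,\Gamma)$ be one of the pairs of stage~$j$. For~$t$ in~$T$, \eqref{e:tangent}, \eqref{e:lower}, and~\eqref{e:frozen} give
\[ \eta_j\rho_t(c)(\phi)\le P_c(t,\eta_j\phi)-P_c(t)\le\eta_j(\Gamma(\phi)+\eps_j). \]
This yields~\eqref{e:tracking}.
\end{proof}

\begin{rema}
The sequence~$(\eps_j)_j$ is arbitrary. So~\eqref{e:flat} shows that in Theorems~\ref{t:maximal}--\ref{t:nonrecurrent} we can also require $P_c(t)+t\chiinf(c)$ to be smaller, near~$t_*$, than any given positive continuous function on~$(0,t_*)$.
\end{rema}

\subsection{Proof of Theorems~\ref{t:maximal}, \ref{t:path}, and~\ref{t:nonrecurrent}}
Fix a cycle~$q^*$ of~$f_{c_0}$ other than the postcritical one. Take~$U_0$ and~$b_0$ so small that its continuation has exponent larger than~$2b_0$ throughout~$U_0$. By~(b) it is never the postcritical cycle~$p_j$. So by Lemma~\ref{l:cycles} it gives an available measure at every stage.

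\begin{proof}[Proof of Theorem~\ref{t:maximal}]
Let~$(O_j)_{j\ge0}$ list a countable base of the space of probability measures on~$\overline{B(0,2)}$, each set appearing infinitely often. If~$O_j$ contains a measure available at stage~$j$, choose~$\mu_{j+1}$ in~$O_j$. Otherwise choose any available measure. Let~$c$ be given by Proposition~\ref{p:limit}. Its minimal exponent is less than~$b_0$.

The measure~$\mu_{j+1}$ is in~$\sM_{c_j}^{\F}$, and $\chi(\mu_{j+1})>2a_j$ by upper semicontinuity. So every accumulation point of~$(\mu_j)_j$ is in the compact convex set~$\sA_c$. By~\eqref{e:tracking}, every accumulation measure~$\rho$ of the Gibbs states satisfies $\rho(\phi)\le\max_{\mu\in\sA_c}\mu(\phi)$ for all~$\phi$ in~$\Phi$. By the Hahn-Banach theorem, $\rho$ is in~$\sA_c$.

Conversely, let~$O$ be a set of the base that meets~$\sA_c$. Mix a measure of $O\cap\sA_c$ with a little of~$\delta_{q^*}$, and use~(III). This gives a finite convex combination of periodic measures in~$O$ with exponent larger than~$2\chiinf(c)$. For large~$j$ its continuation to~$c_j$ lies in~$O$ and has exponent larger than~$2a_j$. By~(b) it does not charge~$p_j$. So it is available, and~$\mu_{j+1}$ is in~$O$ for infinitely many~$j$. By~\eqref{e:tracking}, the sequence $(\rho_{t_j}^{\K}(c))_j$ accumulates on all of~$\sA_c$.
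\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:path}]
Choose~$(t_j)_j$ so that the diameter of $\gamma([t_j,t_{j+1}])$ tends to~$0$. Take~$U_0$ and~$b_0$ so small that~$X$ continues over~$U_0$, with all exponents larger than~$4b_0$. Put $\mu_{j+1}\coloneqq(h_{c_j})_*\gamma(t_{j+1})$. By Lemma~\ref{l:cycles}, $\sS_{c_j}$ contains a pair~$(\mu_{j+1},2a)$ with $2a\ge\chi(\mu_{j+1})/2>2b_0$. So~$\mu_{j+1}$ is available. Since $h_{c_j}\to h_c$ uniformly, the theorem follows from~\eqref{e:tracking}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nonrecurrent}]
Take $a_0>b_0/2$, and construct~$c_1$ with any choice of~$\mu_1$. By~(b) we have $\chi(p_1)/2<2a_0$. So Lemma~\ref{l:cycles} gives a horseshoe~$X$ of~$f_{c_1}$ containing cycles~$q^-$ and~$q^+$ with
\[ \chi(q^-)<2a_0\quad\text{and}\quad\chi(q^+)>2b_0. \]
Take~$U_1$ so small that~$X$ continues over~$U_1$ and these inequalities persist. The horseshoe contains infinitely many other cycles $q^0,q^1,\dots$. The map
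\[ (x_i)_{i\ge1}\mapsto\sum_{i\ge1}2^{-i}\bigl(x_i\delta_{q^i}+(1-x_i)\delta_{q^0}\bigr) \]
embeds the Hilbert cube in~$\sM(X)$. So we can regard~$Z$ as a set of measures on~$X$ that do not charge~$q^\pm$.

Fix a small $\theta>0$. For~$c'$ in~$U_1$, $a$ in~$[a_0,b_0]$, and~$\nu$ in~$Z$, there is a unique~$s$ in~$(0,1)$ for which
\[ \Pi(c',a,\nu)\coloneqq(h_{c'})_*\bigl(\theta\nu+(1-\theta)(s\delta_{q^+}+(1-s)\delta_{q^-})\bigr) \]
has exponent~$2a$. The map~$\Pi$ is continuous, and injective in~$\nu$. As~$Z$ is a continuum, it contains a sequence~$(\nu_j)_j$ that accumulates on all of~$Z$ and satisfies $d(\nu_j,\nu_{j+1})\to0$.

For $j\ge1$ put $\mu_{j+1}\coloneqq\Pi(c_j,w_j,\nu_j)$. This measure is not periodic, so the pair $(\mu_{j+1},2w_j)$ is a limit of pairs of cycles in~$X_{c_j}$ with periods tending to infinity. Thus part~2 of the construction is not needed, and in part~3 we can take~$q$ in~$X_{c_j}$. For $j\ge2$ the cycle~$p_j$ is also in~$X_{c_j}$, and we use a connection inside~$X_{c_j}$.

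Choose $r>0$ so that~$\overline{B(0,r)}$ is disjoint from the postcritical set of~$f_{c_2}$, and from~$X_{c'}$ for all~$c'$ in~$U_2$. By~\S\ref{ss:perturbation}, we can keep the postcritical set of every later~$f_{c_j}$ disjoint from this disk. So the critical point of the limit map is non-recurrent. By~\eqref{e:tracking}, both accumulation sets are equal to $\Pi(c,\chiinf(c),Z)$, which is homeomorphic to~$Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:generic}}
In this subsection $\K=\R$. A map in~$\cE$ has no wild attractor~\cite{Lyu94}. So by~\cite{Mar94} it induces, on some interval, a Markov map with full branches and bounded distortion that is defined almost everywhere. Keeping finitely many branches gives hyperbolic sets of dimension arbitrarily close to~$1$. Hence $P_c(t)>0$ for~$t$ in~$(0,1)$, and $t_+(c)\ge1$.

Dobbs and Todd \cite[Corollary~1.23]{DT23} prove that the Gibbs state depends continuously on~$(t,c)$ at every point where~$f_c$ is non-renormalizable, $t>0$, and $P_c(t)>0$. So $(t,c)\mapsto\rho_t(c)$ is continuous on $(0,1)\times\cE$. This proves the first assertion of the theorem.

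For~$c$ in~$\cN^{\R}$ there is a unique absolutely continuous invariant probability measure. It is ergodic, it has full support, and its entropy equals its exponent~\cite{dMvS93,Led81}. So $P_c(1)=0$ and $t_+(c)>1$, and by~(I) this measure is~$\rho_1(c)$.

\begin{lemm}\label{l:to one}
For~$c$ in~$\cN^{\R}$ we have $\rho_t(c)\to\rho_1(c)$ as $t\nearrow1$.
\end{lemm}
\begin{proof}
Let~$p$ be the postcritical cycle, and~$U$ a closed neighborhood of~$p$. For $y\ne0$ near~$0$, let~$\ell(y)$ be the length of its bound period, see Lemma~\ref{l:binding} and~\eqref{e:bound}. Then $-\log|y|=\ell(y)\chi(p)/2+O(1)$. The points $f(y),\dots,f^{\ell(y)}(y)$ avoid~$B(0,r_0)$, and all but boundedly many of them lie in~$U$. So for some~$r$ in~$(0,r_0)$, the number $\log(r/|y|)$ is at most $\chi(p)/2$ times the number of visits of~$y$ to~$U$ before it returns to~$B(0,r)$. Integrating, we obtain for every~$\mu$ in~$\sM_c$
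\[ \chi(\mu)\ge\int\log\max\{2|y|,2r\}\dd\mu-\mu(U)\chi(p)/2. \]
Suppose $\rho_{s_i}(c)\to\nu$ with $s_i\nearrow1$. Letting~$U$ shrink to~$p$, we get
\[ \liminf_i\chi(\rho_{s_i}(c))\ge\chi(\nu)-\nu(p)\chi(p)/2. \]
Write $\nu=(1-a)\nu'+a\delta_p$ with $a=\nu(p)$. By~(IV),
\[ 0=\lim_iP_c(s_i)\le(1-a)(h_{\nu'}-\chi(\nu'))-a\chi(p)/2. \]
So $a=0$ and $h_\nu=\chi(\nu)$. That is, $\nu=\rho_1(c)$.
\end{proof}

\begin{lemm}\label{l:instability}
Let $c_0\ne-2$ be in~$\cN^{\R}$, with postcritical cycle~$p$. There is~$c$ in~$\cN^{\R}$ arbitrarily close to~$c_0$ such that~$\rho_1(c)$ is arbitrarily close to~$\delta_p$.
\end{lemm}
\begin{proof}
\partn{1} Fix a backward orbit of~$0$ in~$I_{c_0}$ that approaches~$p$, and~$N$ with~$v_N$ in~$p$. Let~$\psi_{i,c}$ be the inverse branch of~$f_c^i$ along this backward orbit, defined on a small disk~$B(0,r)$ for~$c$ near~$c_0$. Along an arithmetic progression of indices~$i$, it converges uniformly to the continuation of~$v_N$. By transversality, for large such~$i$ and for~$v$ in~$(-r,r)$, the equation $f_c^N(0)=\psi_{i,c}(v)$ has a real solution~$c$ near~$c_0$ that is continuous in~$v$. Put $m\coloneqq N+i$, so that $f_c^m(0)=v$.

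As $m\to+\infty$, these parameters tend to~$c_0$, and the empirical measure of $v_1,\dots,v_{m-1}$ tends to~$\delta_p$. This piece of orbit satisfies~\eqref{e:uniform} with uniform constants. Put
\[ \Lambda\coloneqq Df_c^{m-1}(c)\quad\text{and}\quad G(w)\coloneqq\Lambda f_c^m(w/\Lambda). \]
The function~$G$ is even, $G(0)=\Lambda v$, and~$|\Lambda|$ tends to infinity with~$m$. By Lemma~\ref{l:binding} there is $\kappa>0$, independent of~$m$, with the following property. For $w^2\le\kappa|\Lambda|$, the point~$w/\Lambda$ is bound up to time~$m-1$, and both $(G(w)-G(0))/w^2$ and $DG(w)/(2w)$ are within~$1/100$ of~$1$.

Restrict~$v$ to an interval on which~$G(0)$ runs over~$[-3,-1]$. Then~$G$ has a positive repelling fixed point~$\xi$, which is continuous in~$v$, and $G(0)+\xi$ changes sign on this interval.

Fix, independently of~$m$, an iterated preimage~$z$ in~$(0,\kappa/3)$ of a cycle of~$f_{c_0}$ other than~$p$, and let~$z(c)$ be its continuation. Put $u_0\coloneqq|\Lambda|z(c)$, and let~$u_{k+1}$ be the positive preimage of~$u_k$ under~$G$ in the range above. Then~$u_k$ decreases to~$\xi$, uniformly in~$v$. By the intermediate value theorem, for each large~$k$ there is~$v$ with $G(0)=-u_k$. Call the corresponding parameter~$c_k$.

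We have $f_{c_k}^{m(k+1)}(0)=\pm z(c_k)$, so~$c_k$ is Misiurewicz. For large~$m$ its postcritical set avoids the interval
\[ R\coloneqq\{y\in\R\mid|\Lambda y|\le\xi\}. \]
By~\S\ref{ss:Misiurewicz}, every nondegenerate interval has an iterate containing a half of~$R$. The successive images of~$[0,\xi]$ under~$G$ contain $[-u_k,\xi]$, $[-u_k,u_{k-1}]$, \dots, $[-u_k,u_0]$. So a later iterate has length at least~$z/2$. By Lemma~\ref{l:exact} at~$c_0$, the parameter~$c_k$ is in~$\cN^{\R}$ if~$m$ is large.

\partn{2} Fix a large~$m$, and pass to a subsequence along which~$c_k$ converges to a parameter~$c^*$. There $G(0)=-\xi$, so~$c^*$ is Misiurewicz. The measure $\nu_k\coloneqq\rho_1(c_k)$ is the limit of the averages of the push-forwards of normalized Lebesgue measure. The postcritical set avoids~$R$. So by Koebe's theorem, the density of~$\nu_k$ on the middle half of~$R$ is at most a constant times~$|R|^{-1}$.

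Let~$\tau$ be the first return time to~$R$. It equals~$m$ outside a central interval~$H_k$, whose length tends to~$0$. The map~$f_{c^*}$ is uniformly expanding away from any neighborhood of~$0$, and this is stable under perturbation \cite[Chapter~III]{dMvS93}. It follows that there are $C,\theta>0$ such that, for large~$k$, the points of~$I_{c_k}$ that avoid~$R$ for~$j$ iterates have Lebesgue measure at most~$Ce^{-\theta j}$. As~$f_{c_k}^m|_R$ is a nondegenerate fold, the set $\{y\in R\mid\tau(y)>m+j\}$ has Lebesgue measure at most~$C'e^{-\theta j/2}$. Therefore $\int_{H_k}\tau\dd\nu_k\to0$.

By Kac's formula, up to a part whose mass tends to~$0$, the measure~$\nu_k$ is an average of the empirical measures of orbits of length~$m$ starting in~$R$. These orbits are bound to the critical orbit. So, by Lemma~\ref{l:binding}, their empirical measures are close to~$\delta_p$ when~$m$ is large.
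\end{proof}

We now finish the proof of Theorem~\ref{t:generic}. By~\S\ref{ss:perturbation} the point~$-2$ is not isolated in~$\cE$, so we may work in the Baire space $\cE'\coloneqq\cE\setminus\{-2\}$. For a set~$O$ in a countable base of the space of measures, and for $L\ge1$, put
\begin{align*}
V_O&\coloneqq\{c\in\cE'\mid\delta_q\in O\text{ for some cycle $q$ in }I_c\},\\
W_{O,L}&\coloneqq\{c\in\cE'\mid\rho_{t_j}(c)\in O\text{ for some }j\ge L\}.
\end{align*}
Both sets are open in~$\cE'$. By the density of~$\cN^{\R}$ and by~\S\ref{ss:perturbation}, every parameter in~$V_O$ is approximated by parameters in~$\cN^{\R}$ whose postcritical cycle has its measure in~$O$. By Lemmas~\ref{l:instability} and~\ref{l:to one}, it is therefore approximated by parameters in~$W_{O,L}$. So $W_{O,L}\cup(\cE'\setminus\overline{V_O})$ is open and dense.

For~$c$ in the intersection of all these sets, $(\rho_{t_j}(c))_j$ accumulates on every periodic measure. These are dense in~$\sM_c$, because topologically exact interval maps have the specification property~\cite{Buz97,Sig74}.

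Finally, by Theorem~\ref{t:maximal} and~(II), for each $\eps>0$ the open set of parameters having a cycle of exponent less than~$\eps$ is dense. So generically $\chiinf(c)=0$. Then $P_c(t)=0$ for $t\ge1$ by~(IV), and $t_+(c)=1$. \qed

\subsection{Proof of Theorem~\ref{t:converse}}
Let $\nu_n\coloneqq\rho_{s_n}(c)$ converge to~$\nu$, with $s_n\nearrow t_+$. It is enough to show that $\chi(\nu_n)\to\chi(\nu)$. Indeed, for finite~$t_+$ the conclusion then follows from~(IV), and for $t_+=+\infty$ it follows from $\chi(\nu_n)\le\chiinf+(\log2)/s_n$.

Suppose the convergence fails. Passing to a subsequence, there are $r_n\to0$ and $\theta>0$ such that
\begin{equation}\label{e:defect}
\int_{B(0,r_n)}\log(2/|y|)\dd\nu_n\ge\theta.
\end{equation}

\partn{1} By the Collet-Eckmann condition there is $C\ge\log4$ such that, for all~$\ell$,
\[ \sum_{j=1}^\ell\log(2/|v_j|)=\ell\log4-\log D_\ell\le C\ell. \]
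The terms are nonnegative, so $|v_j|\ge2e^{-Cj}$. For $y\ne0$ in~$K_c$ near~$0$, put $L(y)\coloneqq\lfloor C^{-1}\log(1/|y|)\rfloor$. For $1\le j\le L(y)$ we have
\[ |f^j(y)-v_j|\le4^{j-1}|y|^2\le|y|\le|v_j|/2. \]
Hence the sum of $\log(2/|\cdot|)$ over the \emph{block} $y,f(y),\dots,f^{L(y)}(y)$ is at most~$C'L(y)$. Along a $\nu_n$-typical orbit, choose successively disjoint blocks that start in~$B(0,r_n)$ and cover all the visits to this ball. By~\eqref{e:defect}, these blocks occupy a set of times of upper density at least~$\theta/C'$.

\partn{2} Fix a small $\eps>0$, and put $\psi\coloneqq\log\max\{|Df|,\eps\}$. Let~$\delta$ be given by~(II) for $\chi=\chiinf-\eps/3$. Take it so small that~$\psi$ varies by less than~$\eps/3$ on balls of radius~$\delta$. For large~$\ell$ put $s\coloneqq e^{-\ell\chi}$, and take balls in~$\K$. By~(II) there is a least $j\le\ell$ such that $f^{j+1}(B(0,s))$ is not contained in~$B(v_{j+1},\delta)$. Then $\delta\le s^2\exp(S_j\psi(c)+j\eps/3)$, so
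\[ S_j\psi(c)\ge2\ell(\chiinf-\eps). \]
As $\psi\le\log4$, the ratio~$j/\ell$ is bounded below.

From each block keep the points $f(y),\dots,f^j(y)$, with~$j$ as above for $\ell=L(y)$. The times kept define a measure $\beta_n\le\nu_n$ whose mass is bounded below. The pieces kept are long, and they stay within~$r_n$ of the critical orbit. So any limit~$\beta$ of the~$\beta_n$ is a nonzero invariant measure, with $\beta\le\nu$ and $\beta(\psi)\ge2(\chiinf-\eps)\beta(K_c)$. Since~$\nu$ is ergodic, $\beta$ is a multiple of~$\nu$. Letting $\eps\to0$ gives $\chi(\nu)\ge2\chiinf$, a contradiction. \qed

\appendix

\section{Estimating the pressure of a perturbation}\label{s:appendix}
In this appendix we prove Proposition~\ref{p:perturbation}. Fix~$\K$, $t>0$, and~$\phi$ in~$\Phi$. Put
\[ w_k(y)\coloneqq|Df_c^k(y)|^{-t}e^{S_k\phi(y)},\qquad Z_{c,k}(x)\coloneqq\sum_{y\in K_c\cap f_c^{-k}(x)}w_k(y). \]

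\subsection{Sums over preimages}
For $\phi=0$ the following formula is well known, see~\cite{PRL11,PRL19}.

\begin{lemm}\label{l:tree}
For~$c$ in~$\cN^{\K}$ we have $P_c(t,\phi)=\limsup_k\frac1k\log Z_{c,k}(0)$.
\end{lemm}
\begin{proof}
Let~$r$ be as in~\S\ref{ss:cycles}, and~$m$ as in~\eqref{e:exact}. For each~$y$ in $K_c\cap f^{-k}(0)$ choose~$y'$ in $K_c\cap B(0,r)$ with $f^m(y')=y$. Then $w_{k+m}(y')\ge w_k(y)/C$. For large~$k$, the branches of order~$k+m$ at the points~$y'$ are returning and have disjoint images. So they generate a full shift for~$f^{k+m}$. The Bernoulli measure with weights proportional to~$w_{k+m}(y')$, averaged under~$f$, gives $(k+m)P_c(t,\phi)\ge\log Z_{c,k}(0)-C'$.

For the opposite inequality, by~(III) it is enough to bound the pressure of a hyperbolic set $X\subset K_c$ with $f(X)=X$. If $\K=\R$ and $c\ne-2$, such a set avoids the end points of~$I_c$. Given a small $\eps>0$, choose iterated preimages $z_1,\dots,z_M$ of~$0$ that are sufficiently dense in~$K_c$. For~$x$ in~$X$, pull back a point~$z_i$ close to~$f^k(x)$ along the orbit of~$x$. This gives~$y$ in $K_c\cap f^{-k}(z_i)$ that $\eps/3$-shadows~$x$ and satisfies $w_k(y)\ge w_k(x)/C$. So the sum of~$w_k$ over a $(k,\eps)$-separated subset of~$X$ is at most $C\sum_iZ_{c,k}(z_i)$. If $f^{k_i}(z_i)=0$, then $Z_{c,k}(z_i)\le C'Z_{c,k+k_i}(0)$, and the lemma follows.
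\end{proof}

\subsection{Bound periods}
\begin{lemm}\label{l:binding}
Given~$r_0$, $C_0$, and~$\lambda$, there are~$r_1$ in~$(0,r_0)$ and $C>1$ with the following property. Let~$c$ be in~$\cM$, and suppose~\eqref{e:uniform} holds for $j\le\ell$ and $i+j\le\ell+1$. For $y\ne0$ put $e_j\coloneqq|f^j(y)-v_j|$. Call~$y$ \emph{bound up to time~$\ell$} if $e_j<r_1$ for $1\le j\le\ell$.
\begin{enumerate}
\item[1.] If~$y$ is bound up to time~$\ell$, then $e_{\ell+1}\le5r_1$, and $e_j\le C\lambda^{-(\ell+1-j)/2}e_{\ell+1}$ for $1\le j\le\ell$. Moreover, both quotients
\[ \frac{f^{\ell+1}(y)-v_{\ell+1}}{y^2Df^\ell(c)}\quad\text{and}\quad\frac{Df^{\ell+1}(y)}{2yDf^\ell(c)} \]
have the form~$e^\theta$ with $|\theta|\le Ce_{\ell+1}$.
\item[2.] If $|y|^2D_\ell\le1/C$, then~$y$ is bound up to time~$\ell$.
\end{enumerate}
\end{lemm}
\begin{proof}
We may assume $\ell\ge1$. Put $\zeta_j\coloneqq(f^j(y)-v_j)/(2v_j)$. Then $f(y)-v_1=y^2$, and
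\[ f^{j+1}(y)-v_{j+1}=2v_j(1+\zeta_j)(f^j(y)-v_j),\qquad Df(f^j(y))=2v_j(1+2\zeta_j). \]
Choose~$r_1$ so that $e_j<r_1$ implies $|\zeta_j|\le1/4$ and $|1+\zeta_j|\ge\lambda^{-1/2}$. The bounds on~$e_j$ follow from the first identity and~\eqref{e:uniform}. They give $\sum_j|\zeta_j|=O(e_{\ell+1})$, which bounds the two quotients.

For part~2, suppose~$y$ is bound up to time~$j-1$, with $j\le\ell$. By part~1 and~\eqref{e:uniform}, $e_j$ is at most a constant times $|y|^2D_{j-1}\le C_0|y|^2D_\ell$. After enlarging~$C$, this is less than~$r_1$, and we conclude by induction.
\end{proof}

Suppose~\eqref{e:uniform} holds in full. For~$y$ in~$K_c$ with $0<|y|<\sqrt{r_1}$, there is then a largest $\ell=\ell(y)$ such that~$y$ is bound up to time~$\ell$. We have $r_1\le e_{\ell+1}\le5r_1$, and therefore
\begin{equation}\label{e:bound}
|y|^2D_\ell\asymp1,\qquad w_{\ell+1}(y)\asymp e^{\sigma_\ell},\quad\text{where }\sigma_\ell\coloneqq S_\ell\phi(c)-\tfrac t2\log D_\ell.
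\end{equation}
The points $f(y),\dots,f^\ell(y)$ avoid~$B(0,r_0)$. Since $r_1<|v_j|$, each of them is determined by its image. So~$\ell$ and~$f^{\ell+1}(y)$ determine~$y$ up to sign.

\subsection{The postcritical series}
Let $c_n\to c_0$ be a perturbation as in~\S\ref{ss:perturbation}, and write~$\sigma_{n,\ell}$ for the number~$\sigma_\ell$ of~$f_{c_n}$. Reduce~$r_0$ so that it can serve as~$r$ in~\S\ref{ss:cycles} for~$f_{c_0}$.

\begin{lemm}\label{l:criteria}\
\begin{enumerate}
\item[1.] For each $\pi_0>P_{c_0}(t,\phi)$ there is $\kappa>0$ such that, for every~$L$ and all sufficiently large~$n$, the following holds. If $\pi\ge\pi_0$ and $\sum_{\ell\ge L}e^{\sigma_{n,\ell}-\ell\pi}\le\kappa$, then $P_{c_n}(t,\phi)\le\pi$.
\item[2.] Let $\phi=0$. There are~$m$, $L_0$, and~$\kappa'$ such that, for large~$n$, the following holds. If $\pi\le0$ and the sum of~$e^{\sigma_{n,\ell}-\ell\pi}$ over the multiples $\ell\ge L_0$ of~$m+1$ is at least~$\kappa'$, then $P_{c_n}(t)\ge\pi$.
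\end{enumerate}
\end{lemm}
\begin{proof}
\partn{1} By Lemma~\ref{l:tree} and the distortion bounds of~\S\ref{ss:cycles}, the number
\[ M\coloneqq1+\sup_{x\in K_{c_0},\,|x|\le r_0}\ \sum_{k\ge0}e^{-k\pi_0}Z_{c_0,k}(x) \]
is finite. Given~$L$, choose $r\le r_0$ so small that for all~$n$, every $y\ne0$ in $H\coloneqq B(0,r)$ is bound up to time~$L$. Let~$Z^H_{c,k}(x)$ be the part of~$Z_{c,k}(x)$ coming from those~$y$ for which $y,\dots,f^{k-1}(y)$ avoid~$H$.

These preimages are $(k,r)$-separated, because two distinct points with the same image are opposite. Along their orbits, the potential agrees with the continuous function $\phi-t\log\max\{2|z|,2r\}$, which is at most $\phi-t\log|Df|$ everywhere. So by the variational principle, the exponential growth rate of $\sup_xZ^H_{c_0,k}(x)$ is at most~$P_{c_0}(t,\phi)$.

The sequence $\sup_xZ^H_{c,k}(x)$ is submultiplicative in~$k$. Moreover, if $x_n\to x$ then $\limsup_nZ^H_{c_n,k}(x_n)\le Z^H_{c_0,k}(x)$ for each~$k$. Hence there are $\pi_1<\pi_0$ and~$C_H$ such that $Z^H_{c_n,k}\le C_He^{k\pi_1}$ for all~$k$ and all large~$n$. By dominated convergence, for large~$n$ we have
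\begin{equation}\label{e:landing}
\sum_{k\ge0}e^{-k\pi_0}Z^H_{c_n,k}(x)\le M\quad\text{for all~$x$ in }H\cap K_{c_n}.
\end{equation}
Note that~$M$ does not depend on~$L$.

For~$x$ in $H\cap K_{c_n}$, let~$R(x)$ be the sum of $e^{-k\pi}w_k(y)$ over the points~$y$ in $H\cap K_{c_n}$ whose first return to~$H$ is at~$x$, where~$k$ is the return time. The orbit of such a point consists of a bound period, with $\ell(y)\ge L$, followed by an orbit counted in~\eqref{e:landing}. By~\eqref{e:bound} and the sentences after it,
\[ R(x)\le CM\sum_{\ell\ge L}e^{\sigma_{n,\ell}-\ell\pi}, \]
with~$C$ independent of~$L$ and~$n$. Put $\kappa\coloneqq1/(2CM)$, so that $R\le1/2$ under our hypothesis. Cutting each backward orbit of~$0$ at its visits to~$H$, we get $\sum_ke^{-k\pi}Z_{c_n,k}(0)\le2M$. We conclude by Lemma~\ref{l:tree}.

\partn{2} Let~$B_\ell$ be the disk $\{|y|^2D_\ell\le1/C\}$ of Lemma~\ref{l:binding}. It lies in~$B(0,r_0)$ when~$\ell$ is at least some~$L_0$. On its boundary, $e_{\ell+1}$ is bounded below independently of~$\ell$ and~$n$. So $f^{\ell+1}(B_\ell\cap K_{c_n})$ contains a ball of~$K_{c_n}$ of definite radius. By Lemma~\ref{l:exact} there is~$m$ such that $f^{\ell+1+m}(B_\ell\cap K_{c_n})=K_{c_n}$ for large~$n$.

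For~$x$ in $K_{c_n}\cap B(0,r_0)$ choose a preimage~$y_\ell(x)$ of~$x$ under~$f^{\ell+1+m}$ in $B_\ell\cap K_{c_n}$. We have $|Df^{\ell+1+m}(y_\ell(x))|\le C'D_\ell^{1/2}$, so its weight is at least~$e^{\sigma_{n,\ell}}/\kappa'$ for a constant~$\kappa'$. Its first return time to~$B(0,r_0)$ lies in $[\ell+1,\ell+1+m]$, and this determines~$\ell$ among the multiples of~$m+1$. So distinct compositions of the maps~$y_\ell$, for such~$\ell$, send~$0$ to distinct iterated preimages of~$0$. Under our hypothesis, the compositions of each given length contribute at least~$1$ to $\sum_ke^{-k\pi}Z_{c_n,k}(0)$. So this series diverges, and we conclude by Lemma~\ref{l:tree}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:perturbation}}
Let~$p_n$ be the continuation of~$p$ to~$c_n$, and let~$L_n$ be the time at which the orbit of~$c_n$ enters~$q_n$. Put $u\coloneqq\phi-\frac t2\log|Df|$. Before time~$L_n$, the distances from this orbit to~$p_n$ have a sum that is bounded independently of~$n$. So, uniformly in~$n$ and~$\ell$,
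\begin{equation}\label{e:sigma}
\sigma_{n,\ell}=\min\{\ell,L_n\}\,\delta_{p_n}(u)+\max\{\ell-L_n,0\}\,\delta_{q_n}(u)+O(1).
\end{equation}

\partn{1} Let $\pi>\max\{P_{c_0}(t,\phi),\delta_q(u)\}$. By~\eqref{e:half} we also have $\pi>\delta_p(u)$. So by~\eqref{e:sigma}, the terms $e^{\sigma_{n,\ell}-\ell\pi}$ decay exponentially in~$\ell$, uniformly for large~$n$. Part~1 of Lemma~\ref{l:criteria}, with~$L$ large, gives $P_{c_n}(t,\phi)\le\pi$ for large~$n$. The matching lower bound follows from Lemma~\ref{l:lsc}, and from~\eqref{e:half} applied to~$c_n$. The convergence is locally uniform because the functions are uniformly Lipschitz.

\partn{2} Let $\phi=0$, and put
\[ A_n\coloneqq L_n(\chi(p_n)-\chi(q_n))/2. \]
The hypothesis and~\eqref{e:half} give $\chi(p)>\chi(q)$. So $A_n\asymp L_n\to+\infty$. For $b>0$ put
\[ \delta_n\coloneqq be^{-tA_n}\quad\text{and}\quad\pi_n\coloneqq-t\chi(q_n)/2+\delta_n. \]
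Then $\delta_nL_n\to0$, and~$\pi_n$ converges to $-t\chi(q)/2$, which is negative and larger than~$P_{c_0}(t)$.

By~\eqref{e:sigma}, for $\ell\le L_n$ the terms $e^{\sigma_{n,\ell}-\ell\pi_n}$ decay exponentially in~$\ell$, uniformly in~$n$. For $\ell\ge L_n$ they are comparable to $e^{-tA_n-\ell\delta_n}$. So their sum over $\ell\ge L_n$ is comparable to~$1/b$, with constants independent of~$b$ once~$n$ is large. The same holds for the sum over the multiples of~$m+1$ in this range.

If~$b$ and~$L$ are large, part~1 of Lemma~\ref{l:criteria} gives $P_{c_n}(t)\le\pi_n$ for large~$n$. If~$b$ is small, part~2 of that lemma gives $P_{c_n}(t)\ge\pi_n$ for large~$n$. This completes the proof. \qed

\end{document}
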